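\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\en}{\mathsf e}
\newcommand{\T}{\mathsf T}
\newcommand{\QFl}{Q_{\rm Fl}}
\newcommand{\Ed}{\mathcal E^{\rm disp}}
\newcommand{\Ef}{\mathcal E^{\rm force}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Wr}{W^{\rm rel}}

\begin{document}

\title[The sharp range of the Flamant solution]{The sharp range of the Flamant solution and a series law for a nonlinear elastic wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

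\begin{abstract}
Engl, Plucinsky and Tobasco derived the Flamant solution from nonlinear elasticity for a wedge truncated at radius $\delta$ under boundary data of size $\e$. They assumed super-quadratic growth of the energy density, or quadratic growth together with $\log^+(\e/\delta)\ll\log(1/\e)$, and conjectured that this restriction is necessary. We prove the conjecture as one case of a necessary and sufficient condition that covers every convex growth rate, down to linear growth. For broad classes of energies we also find what happens when the condition fails: the tip becomes an isotropic spring in series with the linear elastic bulk. Under quadratic growth the spring is linear, and we obtain the minimum energies in every limit $\delta,\e\to0$. For energies comparable to the squared distance to the rotations, and for compressible neo-Hookean energies, a Flamant field with the appropriate amplitude describes minimizers outside the core in every such limit.
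\end{abstract}
\maketitle

\section{Introduction}

A point force at the vertex of a linear elastic wedge produces a purely radial stress of size $1/r$. This is the \emph{Flamant solution} \cite{Fla}. Its strain is unbounded, so the hypothesis behind linear elasticity fails near the vertex however small the force is. Whether this matters depends on the material. A stiff tip passes the load on to the rest of the wedge with little change of length. A soft tip is drawn into a filament, which can absorb much of an imposed displacement.

Engl, Plucinsky and Tobasco \cite{EPT} made the first alternative precise. They truncate a hyperelastic wedge at radius $\delta$ and apply boundary data of size $\e$. Their Theorem 1.2 shows that the minimum energy and the almost minimizers follow the Flamant solution as $\delta,\e\to0$, provided the energy density grows at least like a power $p>2$. For $p=2$ they need
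\begin{equation}\label{eq:EPT}
\log\frac\e\delta\ll\log\frac1\e\qquad\text{if }\delta\ll\e .
\end{equation}
They conjecture that \eqref{eq:EPT} is necessary. For energies comparable to the squared distance to $SO(2)$ they observe that the scaling of the energy changes when $\log(\e/\delta)\gg\log(1/\e)$. They leave open the regime in which these logarithms are comparable, as well as the case $p<2$ \cite[Remarks 1.5 and 1.6]{EPT}.

This paper determines the range of validity for every growth rate (Theorem \ref{thm:range}) and, in doing so, proves the conjecture. It then identifies the response of the wedge outside this range (Theorems \ref{thm:series} and \ref{thm:quad}).

The variational approach to linearization began with \cite{DNP}. It was extended to weak coercivity in \cite{ADD,ABK} and to general tractions in \cite{MM}. Large strains under a concentrated load have been studied by formal asymptotics, for a half-space in \cite{SW} and for a rubber wedge in \cite{CG}. Our tip energy is a nonlinear capacity, like those found for perforated media by Ansini and Braides \cite{AB} and, at the critical exponent, by Sigalotti \cite{Sig}; see also \cite{BF}. Braides and Brusca \cite{BB} showed that two logarithmic ranges of scales combine in series in a scalar capacity problem. Here we must also deal with rotations, with the constraint $\det\nabla y>0$, and with the passage from large to small strains.

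\subsection{Setup}
\subsubsection{Elastic energy}
Fix $\alpha<\beta$ with $\omega=\beta-\alpha<2\pi$. In polar coordinates let
\[
\Omega_{s,t}=\{s<r<t,\ \alpha<\theta<\beta\},\qquad\Omega_s=\Omega_{s,1},\qquad E(y;A)=\int_AW(\nabla y)\,dx .
\]
Deformations are maps into $\R^2$ of class $W^{1,1}$, and $E(y)$ is the energy on the whole domain of $y$. We write $d(F)$ for the distance from $F$ to $SO(2)$, $\|F\|$ for the operator norm, and $\bar v$ for the average of $v$ in $\theta$. The Borel function $W:\R^{2\times2}\to[0,\infty]$ satisfies:
\begin{itemize}
\item[(W1)] $W(RF)=W(F)$ for $R\in SO(2)$;
\item[(W2)] $W(I+G)=Q(G)+o(|G|^2)$ as $G\to0$, where $Q(G)=\frac12\langle G,\mathbb CG\rangle$;
\item[(W3)] $W$ is bounded on compact subsets of $\{\det F>0\}$;
\item[(W4)] $W(F)\gtrsim g(d(F))$, where $g(t)=\min\{t^2,t^q\}$ for a fixed $q\in[1,2]$.
\end{itemize}
It follows that $Q(G)=Q(\operatorname{sym}G)\sim|\operatorname{sym}G|^2$.

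A \emph{growth function} is a convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi'(0)>0$. Only its behavior at infinity matters, and growth of order $p$ is represented by $t+t^p$. We say that $W$ \emph{has growth} $\Phi$ if, for some $c_\pm,C>0$,
\begin{align}
W(F)&\ge\Phi(c_-\|F\|)-C&&\text{for all }F,\label{eq:G-}\\
W(F)&\le\Phi(c_+\|F\|)+C&&\text{if }\det F=1.\label{eq:G+}
\end{align}
Thus $W$ may be infinite for $\det F\le0$, and it may penalize volume changes at any rate. The scales of the problem are
\begin{equation}\label{eq:scales}
L=\log\frac1{\delta\vee\e},\qquad h=\frac\e L,\qquad\en=\frac{\e^2}L,\qquad\rho=\delta\vee\e L^{-3/4}.
\end{equation}
Here $h$ is the force scale and $\en$ the energy scale. We call $\Omega_\rho$ the \emph{bulk} and $\Omega_{\delta,\rho}$ the \emph{tip}.

\subsubsection{Displacement problem}
Let $\Ed$ be the infimum of $E(y;\Omega_\delta)$ subject to $y=x+\e u^-(\theta)$ at $r=\delta$ and $y=x+\e u^+(\theta)$ at $r=1$. The data $u^\pm$ are Lipschitz and may depend on $\delta,\e$. We assume
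\begin{equation}\label{eq:data}
\bar u^+-\bar u^-\to a_0,\qquad\e^2\|\partial_\theta u^+\|_\infty^2\ll\en .
\end{equation}
A trace $y(s,\cdot)$ on the arc $r=s$ is \emph{tame} if the curve $\xi=y(s,\cdot)/s$ is Lipschitz and there is a Lipschitz vector field $\nu(\theta)$ with
\begin{equation}\label{eq:tame}
|\xi'|,|\nu|,|\nu'|\le M,\qquad\nu\wedge\xi'\ge1/M,
\end{equation}
where $M$ is independent of the parameters. At the tip we assume one of the following:
\begin{itemize}
\item[(D1)] $(\sqrt L+\e/\delta)\|\partial_\theta u^-\|_\infty\to0$;
\item[(D2)] $\delta^2\ll\en$ and the prescribed trace at $r=\delta$ is tame.
\end{itemize}
The trace is also tame under (D1). The data of \cite{EPT} satisfy these assumptions with $\nu=e_r$. Condition (D2) allows in addition any rotation or fixed smooth immersion of the inner arc.

\subsubsection{Force problem}
Let $\Ef$ be the infimum, over deformations of $\Omega_\delta$ with finite energy, of
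\[
\cF(y)=E(y)-h\big(V(y)-V^\star\big),\qquad V(y)=\int_\alpha^\beta f^+\cdot y(1,\theta)-f^-\cdot y(\delta,\theta)\,d\theta ,
\]
where $V^\star=\max_{R\in SO(2)}V(Rx)$. We assume $f:=\int f^+d\theta=\int f^-d\theta\to f_0$ and one of the following:
\begin{itemize}
\item[(F1)] $q=2$, and $f^\pm$ have norm $o(\sqrt L)$ as functionals on the mean-free elements of $W^{1/2,2}(\alpha,\beta)$;
\item[(F2)] $\|f^\pm\|_\infty\lesssim1$.
\end{itemize}
The first is the assumption of \cite{EPT}. In either problem, an \emph{almost minimizer} is a sequence of admissible deformations that attains the infimum up to $o(\en)$.

\subsection{Main results}
For $a\in\R^2$ let $u^a=a\log r+u^a_1(\theta)$ be the Flamant displacement \cite[Section 1.2]{EPT}. It is smooth for $r>0$ and linear in $a$, and its stress is
\begin{equation}\label{eq:stress}
\mathbb C\nabla u^a=\frac{a\cdot e_r}{r\,(\mathbb C^{-1})_{rrrr}}\,e_r\otimes e_r .
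\end{equation}
Set
\begin{gather*}
K=\int_\alpha^\beta\frac{e_r\otimes e_r}{(\mathbb C^{-1})_{rrrr}}\,d\theta,\qquad\QFl(a)=\tfrac12a\cdot Ka,\\
\cM(R)=\frac{V^\star-V(Rx)}\e-\tfrac12R^Tf_0\cdot K^{-1}R^Tf_0\quad\text{for }R\in SO(2).
\end{gather*}
Let $R_y$ be a rotation closest to $\fint_{\Omega_{1/2}}\nabla y\,dx$. We say that the two problems obey \emph{Flamant asymptotics} if
\begin{equation}\label{eq:energy}
\Ed=\en\,\big(\QFl(a_0)+o(1)\big),\qquad\Ef=\en\,\big(\min\cM+o(1)\big),
\end{equation}
and all almost minimizers satisfy
\begin{equation}\label{eq:field}
\int_{\Omega_\delta}g\big(|\nabla y-R(I+h\mathbf 1_{\{r>\e\}}\nabla u^a)|\big)\,dx\ll\en .
\end{equation}
Here $R=I$ and $a=a_0$ in the displacement problem. In the force problem we require
\begin{equation}\label{eq:Ra}
R=R_y,\qquad a=K^{-1}R^Tf_0,\qquad\cM(R)=\min\cM+o(1).
\end{equation}

The range of validity is governed by the function
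\[
\Gamma(\lambda)=\int_0^\lambda\frac{\Phi^*(s)}{s^3}\,ds\in[0,\infty],\qquad\Phi^*(s)=\sup_{t\ge0}\,(st-\Phi(t)),
\]
which vanishes for $\lambda\le\Phi'(0)$.

\begin{thm}\label{thm:range}
Let $W$ satisfy \eqref{eq:G-}, and let $\delta,\e\to0$.
\begin{enumerate}
\item[(I)] Both problems obey Flamant asymptotics if
\begin{equation}\label{eq:S}
\Gamma(th/\delta)\ll L\qquad\text{for every }t>0.
\end{equation}
\item[(II)] Suppose \eqref{eq:G+} holds and $\Gamma(th/\delta)\gtrsim L$ for some $t>0$. Then
\begin{align*}
&\limsup\Ed/\en<\QFl(a_0)&&\text{if }|Ka_0|>\omega c_+t,\\
&\limsup\big(\Ef/\en-\min\cM\big)<0&&\text{if }|f_0|>\omega c_+t .
\end{align*}
In the first case no almost minimizer satisfies \eqref{eq:field}.
\end{enumerate}
In particular, if $W$ has growth $\Phi$, then Flamant asymptotics hold for all data if and only if \eqref{eq:S} holds.
\end{thm}

\begin{cor}\label{cor:range}
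Let $W$ have growth $\Phi$. The necessary and sufficient condition \eqref{eq:S} reads as follows.
\[
\begin{array}{l|l}
\Phi(t)\text{ at infinity}&\text{condition}\\\hline
t^p,\ \ 1\le p<2&\e/\delta\ll L^{1/(2-p)}\\
t^2&\log^+(\e/\delta)\ll L\\
t^2\log^\sigma t,\ \ 0<\sigma<1&\log^+(\e/\delta)\ll L^{1/(1-\sigma)}\\
t^2\log t&\log\log(3+\e/\delta)\ll L
\end{array}
\]
It holds in every limit $\delta,\e\to0$ if and only if $\Gamma(\infty)<\infty$. If $W$ has growth $t+t^2$, $q=2$, and $\log(\e/\delta)\gtrsim L$, then \eqref{eq:energy} and \eqref{eq:field} fail in both problems, for all $a_0,f_0\ne0$ and all almost minimizers.
\end{cor}

\begin{rem}
The last sentence is the conjecture of \cite{EPT}. Some upper bound such as \eqref{eq:G+} is needed for it, since super-quadratic energies also satisfy a quadratic lower bound. The condition $\Gamma(\infty)<\infty$ is the one that characterizes the embedding of the planar Orlicz--Sobolev space into $L^\infty$ \cite{Cia}.

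Part (I) with $q=2$ and $\Phi=t+t^p$, $p\ge2$, contains \cite[Theorem 1.2]{EPT}. The rotation used there is closest to the mean of $\nabla y$ over $\Omega_\delta$. By \eqref{eq:field} it differs from $R_y$ by $o(\sqrt\en)$, which changes $\cM$ by $o(1)$ since $V^\star\lesssim\sqrt L$. The three cases of that theorem follow from \eqref{eq:Ra} and the identity $V^\star-V(Rx)=\frac14V^\star|R-R^\star|^2$, where $R^\star$ maximizes $V(Rx)$.
\end{rem}

To go beyond \eqref{eq:S}, suppose $W$ has growth $\Phi$ and one of the following holds.
\begin{itemize}
\item[(a)] $\Phi(t)=t+t^p$ with $1\le p<2$.
\item[(b)] $\Phi(2t)\lesssim\Phi(t)$, and the bound in \eqref{eq:G+} holds for all $F$.
\item[(c)] The constants $c_\pm$ can be taken arbitrarily close to $1$, at the expense of $C$.
\item[(d)] $\Phi(t)=t+t^2$, and $W$ has a recession function in the following sense. Let $\cD$ be one of the sets $\{0\}$, $[0,\infty)$, $\R$. The function $W^\infty(F)=\liminf_{t\to\infty,\,F'\to F}W(tF')/t^2$ is finite and continuous on $\{\det F\in\cD\}$ and infinite elsewhere. On $\{\det F\in1+\cD\}$ we have $W\lesssim1+|F|^2$, and $W(t_nF_n)/t_n^2\to W^\infty(F)$ whenever $t_nF_n$ lies in this set, $t_n\to\infty$ and $F_n\to F$.
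\end{itemize}
The \emph{tip law} $\T(\lambda)$ is zero for $\lambda<4$. For $\lambda\ge4$ it is defined in cases (a) and (b) by
\begin{equation}\label{eq:cell}
\T(\lambda)=\inf\big\{E(y;\Omega_{1,\lambda}):\ y=x\text{ at }r=\lambda,\ y=x-z\text{ at }r=1,\ z\in\R^2,\ |z|=\lambda\big\}.
\end{equation}
In case (c) it equals
\begin{equation}\label{eq:TPhi}
\T_\Phi(\lambda)=\inf\Big\{\omega\int_1^\infty\Phi(\sigma(r))\,r\,dr:\ \sigma\ge0,\ \int_1^\infty\sigma\,dr=\lambda\Big\}.
\end{equation}
In case (d) it is
\begin{equation}\label{eq:k}
\T(\lambda)=\frac{k\lambda^2}{2\log\lambda},\qquad k=\int_\alpha^\beta w\,d\theta,\qquad w(\theta)=2\min_{m\in\R^2}W^\infty(e_1\otimes e_r+m\otimes e_\theta).
\end{equation}
The minimization over $m$ is the one that appears in the theory of elastic strings \cite{ABP}. We measure the error in the bulk by
\[
\cX(y;R,a)=\int_{\Omega_\rho}g\big(|\nabla y-R(I+h\nabla u^a)|\big)\,dx .
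\]
Since $h\ll\delta$ always implies \eqref{eq:S}, only $\delta\lesssim h$ remains to be considered.

\begin{thm}\label{thm:series}
Assume one of \textup{(a)--(d)}, $\delta\lesssim h$ and $a_0\ne0$. Let
\begin{equation}\label{eq:series}
\cS=\inf_{z\in\R^2}\Big\{\frac1L\QFl(\e a_0-z)+\delta^2\,\T\Big(\frac{|z|}\delta\Big)\Big\},
\end{equation}
and suppose $\e^2\|\partial_\theta u^+\|_\infty^2\ll\cS$.
\begin{enumerate}
\item[(I)] $\Ed=(1+o(1))\,\cS$.
\item[(II)] If $\cS\sim\en$, every almost minimizer satisfies $\cX(y;I,a_0-z/\e)\ll\en$ for some $z$ attaining \eqref{eq:series} up to $o(\en)$.
\end{enumerate}
\end{thm}

For quadratic growth the spring is linear and we can say more. We call $W$ \emph{of neo-Hookean type} if, for some $\kappa>0$,
\begin{equation}\label{eq:N}
W(F)\ge\tfrac\kappa2\|F\|^2-C(1+\|F\|)\ \text{ for all }F,\qquad W(F)\le\tfrac\kappa2\|F\|^2+C\|F\|\ \text{ if }\det F=1.
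\end{equation}
This is a special case of (c).

\begin{thm}\label{thm:quad}
Assume one of \textup{(b)--(d)}, with $\Phi(t)\sim t^2$ at infinity and $q=2$. Consider any limit $\delta,\e\to0$ and set
\[
\Lambda=\log\frac1\delta,\qquad\gamma=\frac{\lambda^2}{2\T(\lambda)}\quad\text{at }\lambda=4\vee\frac\e\delta .
\]
Let $a_0,f_0\ne0$ and $\Lambda\|\partial_\theta u^+\|_\infty^2\to0$.
\begin{enumerate}
\item[(I)] The minimum energies are
\begin{align*}
\Ed&=(1+o(1))\,\frac{\e^2}2\,a_0\cdot\big(LK^{-1}+\gamma I\big)^{-1}a_0,\\
\Ef&=\en\min\cM-\tfrac12\gamma h^2|f_0|^2+o(h^2\Lambda).
\end{align*}
\item[(II)] If $\Lambda\lesssim L$, almost minimizers satisfy $\cX(y;R,a)\ll\en$. Here $R=I$ and $a=(I+\frac\gamma LK)^{-1}a_0$ in the displacement problem, and \eqref{eq:Ra} holds in the force problem.
\item[(III)] Let $\Lambda\gg L$, and assume \textup{(b)} or \eqref{eq:N}. In the force problem the conclusion of \textup{(II)} still holds. In the displacement problem define $\e_*$ by $\e_*/\log(1/\e_*)=\e/\gamma$, and let $\en_*,\rho_*$ be the scales \eqref{eq:scales} formed with $\e_*$. If $\e^2\|\partial_\theta u^+\|_\infty^2\ll\en_*$ and $y$ is admissible with $E(y)=\Ed+o(\en_*)$, then
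\[
\int_{\Omega_{\rho_*}}\Big|\nabla y-I-\frac\e\gamma\nabla u^a\Big|^2dx\ll\en_*,\qquad a=K^{-1}a_0 .
\]
\end{enumerate}
\end{thm}

In (III) the tip stores almost all of the energy. The finer scale $\en_*$ is that of the energy of the Flamant field itself.

\begin{ex}
The density $W=d^2$ satisfies (b), and also (d) with $\cD=\R$ and $k=2\omega$. For $\omega=\pi$ one has $K=\pi I$, so that whenever $\delta\le\e$,
\[
\Ed=(1+o(1))\,\frac{\pi\e^2|a_0|^2}{\log\frac1{\e\delta}} .
\]
The density $\frac\kappa2(|F|^2-2)-\kappa\log\det F+\kappa'(\det F-1)^2$, set to $\infty$ for $\det F\le0$, satisfies \eqref{eq:N}. It also satisfies (d) with $k=\kappa\omega$, where $\cD=\{0\}$ if $\kappa'>0$ and $\cD=[0,\infty)$ if $\kappa'=0$. Finally, $W=\min\{d^2,d^p\}$ with $1<p<2$ satisfies (c) with $\Phi=t+t^p$. At the threshold $L(\delta/\e)^{2-p}\to\ell\in(0,\infty)$, Theorem \ref{thm:series} gives
\[
\Ed/\en\to\min_{b\in\R^2}\Big\{\QFl(a_0-b)+\ell\omega\Big(\frac{2-p}{p-1}\Big)^{p-1}|b|^p\Big\}.
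\]
\end{ex}

\begin{rem}
We do not compute the tip law when none of (a)--(d) holds, although Theorem \ref{thm:range} still applies. Outside the range \eqref{eq:S} we compute $\Ef$ only for quadratic growth. As in \cite{EPT}, deformations need not be injective, and our constructions at the tip use this freedom.
\end{rem}

The proofs rest on the choice of $\rho$. The force $h$ produces small strains for $r\gg h$, while strains of order one cost nothing at leading order for $r\ll\sqrt\en$. These ranges overlap, and $\rho$ lies in both unless the tip is empty. In the bulk we test with the Flamant stress, which gives the energy and strong convergence together (Sections \ref{sec:rig} and \ref{sec:bulk}). At the tip we can rotate freely, and this makes the spring isotropic (Section \ref{sec:tip}). The three theorems are proved in Sections \ref{sec:range}--\ref{sec:quad}.

\subsection{Notation}
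Limits are taken along sequences. We pass to subsequences without comment when a claim can be checked in that way. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $W$, the angles and the bounds on the data, but not on $\delta$ or $\e$. The symbol $A\ll B$ means $A/B\to0$. We write $a\vee b=\max\{a,b\}$ for numbers and $a\wedge b=a_1b_2-a_2b_1$ for vectors. We often use that
\begin{equation}\label{eq:rho}
\log\frac1\rho=(1+o(1))L,\qquad\frac h\rho\le L^{-1/4},\qquad|\Omega_{\delta,\rho}|\ll\en,\qquad\rho-\delta\ll\e .
\end{equation}

\section{Geometric rigidity under weak coercivity}\label{sec:rig}

We begin with estimates on averages and traces.

\begin{lem}\label{lem:elem}
Let $v\in W^{1,1}(\Omega_{s,t};\R^2)$ and $D=\int g(|\nabla v|)\,dx$. Then
\begin{align}
|\bar v(t)-\bar v(s)|&\lesssim\sqrt{D\log(t/s)}+D/s,\label{eq:mean}\\
\int_\alpha^\beta|v(r,\theta)-\bar v(r)|\,d\theta&\lesssim\sqrt D+D/r\qquad\text{for }r\in\{s,t\},\text{ if }t\ge2s.\label{eq:osc}
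\end{align}
The terms $D/s$ and $D/r$ can be dropped if $q=2$. A deformation $y$ of $\Omega_{s,t}$ satisfies
\begin{equation}\label{eq:elong}
|\bar y(t)-\bar y(s)|\lesssim t+E(y)/s,\qquad|\bar y(t)-\bar y(s)|\lesssim t+\sqrt{E(y)\log(t/s)}\quad\text{if }q=2 .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:mean} is at most $\omega^{-1}\int|\nabla v|/|x|\,dx$. By the $W^{1,1}$ trace and Poincar\'e inequalities, the left side of \eqref{eq:osc} is bounded by a multiple of the same integral over $\Omega_{s,2s}$ or $\Omega_{t/2,t}$. Now use the Cauchy--Schwarz inequality and $\tau\le\sqrt{g(\tau)}+g(\tau)$, or $\tau=\sqrt{g(\tau)}$ if $q=2$. For \eqref{eq:elong}, use instead $|F|\lesssim1+W(F)$, or $|F|\lesssim1+\sqrt{W(F)}$ if $q=2$.
\end{proof}

The next lemma is a form, uniform in the truncation, of rigidity with mixed growth; compare \cite{ADD,ABK,CDM}.

\begin{lem}\label{lem:rig}
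Let $0<s\le1/4$, $y\in W^{1,1}(\Omega_s;\R^2)$ and $D=\int_{\Omega_s}g(d(\nabla y))\,dx$. Then
\[
\int_{\Omega_s}g(|\nabla y-R_y|)\,dx\lesssim D,\qquad\int_{\Omega_s}g(|\nabla y-I|)\,dx\lesssim D+\|\partial_\theta(y-x)(1,\cdot)\|_\infty^2 .
\]
\end{lem}

\begin{proof}
We use three known facts. The domains $\Omega_s$ are uniformly bi-Lipschitz equivalent to $\Omega_0$ \cite[Lemma 2.4]{EPT}. The inequality $\min_R\|\nabla y-R\|_{L^2}\lesssim\|d(\nabla y)\|_{L^2}$ of \cite{FJM} holds on them with a uniform constant \cite[Corollary 2.5]{EPT}. On a bounded Lipschitz domain, for each $t>0$, a $W^{1,1}$ map $y$ agrees with a map whose gradient is bounded by $Ct$ outside a set of measure at most $Ct^{-1}\int_{\{|\nabla y|>t\}}|\nabla y|$ \cite[Proposition A.1]{FJM}.

By the first and third facts, $y=\tilde y$ outside a set $N$, where $|\nabla\tilde y|\lesssim1$ and $|N|\lesssim\int_{\{|\nabla y|>4\}}|\nabla y|\lesssim D$. Hence $\int d(\nabla\tilde y)^2\lesssim D$, and so $\int|\nabla\tilde y-R|^2\lesssim D$ for some rotation $R$. On $N$ we have $g(|\nabla y-R|)\lesssim1+g(d(\nabla y))$. Therefore $\int g(|\nabla y-R|)\lesssim D$.

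It remains to replace $R$, and we may assume $D\le1$. The mean of $\nabla y$ over $\Omega_{1/2}$ is within $C\sqrt D$ of $R$, so $|R-R_y|\lesssim\sqrt D$. Applying \eqref{eq:osc} to $y-Rx$ at $r=1$ gives $|R-I|\lesssim\sqrt D+\|\partial_\theta(y-x)(1,\cdot)\|_\infty$.
\end{proof}

\section{The bulk of the wedge}\label{sec:bulk}

This section uses neither a growth function nor the convergence of $\bar u^+-\bar u^-$. Note that
\begin{equation}\label{eq:Xaa}
\cX(y;R,a')\lesssim\cX(y;R,a)+\en|a-a'|^2 .
\end{equation}

\subsection{Lower bounds}

\begin{lem}\label{lem:bulk}
Let $E(y;\Omega_\rho)\lesssim\en$. Take $R=I$ if $y$ is admissible in the displacement problem, and $R=R_y$ in the force problem. Put $v=R^Ty-x$ and $a=(\bar v(1)-\bar v(\rho))/\e$. Then $|a|\lesssim1$ and
\[
E(y;\Omega_\rho)\ge\en\,\QFl(a)+c\,\cX(y;R,a)-o(\en).
\]
\end{lem}

\begin{proof}
Let $G=\nabla v$. Lemma \ref{lem:rig} gives $\int_{\Omega_\rho}g(|G|)\lesssim\en$, so $a$ is bounded by \eqref{eq:mean}. The field $G^a=h\nabla u^a$ satisfies $|G^a|\lesssim L^{-1/4}$ on $\Omega_\rho$ and $\int_{\Omega_\rho}|G^a|^2\lesssim\en$. By \eqref{eq:stress}, \eqref{eq:rho} and \eqref{eq:osc},
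\begin{align*}
\int_{\Omega_\rho}Q(G^a)\,dx&=\en\,\QFl(a)+o(\en),\\
\int_{\Omega_\rho}\langle\mathbb CG^a,G\rangle\,dx&=h\int_\alpha^\beta\frac{a\cdot e_r}{(\mathbb C^{-1})_{rrrr}}\,e_r\cdot\big(v(1,\theta)-v(\rho,\theta)\big)\,d\theta=2\en\,\QFl(a)+o(\en).
\end{align*}
Let $B=\{x\in\Omega_\rho:|G|\le L^{-1/8}\}$. Outside $B$ we have $|G^a|(|G|+|G^a|)\lesssim L^{-1/8}g(|G|)$. So both asymptotic formulas remain true with $B$ in place of $\Omega_\rho$. Expand $W$ on $B$ and use $Q(G)=Q(G-G^a)+\langle\mathbb CG^a,G\rangle-Q(G^a)$. This gives
\[
E(y;\Omega_\rho)=\en\,\QFl(a)+X+o(\en),\qquad X=\int_BQ(G-G^a)\,dx+E(y;\Omega_\rho\setminus B).
\]

Now let $\tilde y=y-hRu^a$. On $B$ we have $d(\nabla\tilde y)^2\lesssim Q(G-G^a)+|G-G^a|^4$. Outside $B$ we have $g(d(\nabla\tilde y))\lesssim W(\nabla y)+|G^a|^2$. Hence $\int_{\Omega_\rho}g(d(\nabla\tilde y))\lesssim X+o(\en)$. Apply Lemma \ref{lem:rig} to $\tilde y$. In the displacement problem its boundary term is $o(\en)$, because $h^2\ll\en$. In the force problem $|R_{\tilde y}-R_y|\lesssim h$, because the projection onto $SO(2)$ is Lipschitz near $SO(2)$. In both cases $\cX(y;R,a)\lesssim X+o(\en)$.
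\end{proof}

In the force problem we measure the work done on the tip by
\[
Z=f\cdot(\bar y(\rho)-\bar y(\delta))\ \text{ under (F1)},\qquad Z=\int_\alpha^\beta f^-\cdot\big(y(\rho,\theta)-y(\delta,\theta)\big)\,d\theta\ \text{ under (F2)}.
\]
If $q=2$, then (F2) implies (F1) and we use the first definition.

\begin{lem}\label{lem:work}
Let $E'=E(y;\Omega_{\delta,2\delta}\cup\Omega_\rho)$. For each $\eta>0$ and all small $\delta,\e$,
\begin{equation}\label{eq:coerc}
\cF(y)\ge E(y)-hZ-\eta E'-C_\eta\en .
\end{equation}
If $E'\lesssim\en$, then
\begin{equation}\label{eq:Flow}
\cF(y)\ge E(y;\Omega_{\delta,\rho})-hZ+\en\,\cM(R_y)+c\,\cX(y;R_y,K^{-1}R_y^Tf_0)-o(\en).
\end{equation}
\end{lem}

\begin{proof}
With $R$, $v$ and $a$ defined as in Lemma \ref{lem:bulk},
\[
V(y)=V(Rx)+\e R^Tf\cdot a+Z+O(\rho-\delta)+V_{\rm osc}.
\]
Here $V_{\rm osc}$ pairs $f^+$ with the mean-free part of $Rv(1,\cdot)$. It also pairs $-f^-$ with the mean-free part of $Rv(\delta,\cdot)$ under (F1), or of $Rv(\rho,\cdot)$ under (F2).

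We claim that $h|V_{\rm osc}|=o(\en+E')$. Under (F2) this follows from Lemma \ref{lem:rig} and \eqref{eq:osc}. Under (F1), the scale-invariant $W^{1/2,2}$ trace inequality bounds $h|V_{\rm osc}|$ by $o(\sqrt\en)\|\nabla v\|_{L^2(\Omega_{\delta,2\delta}\cup\Omega_\rho)}$. The square of this norm is $\lesssim E'+|\Omega_{\delta,\rho}|$, by Lemma \ref{lem:rig} in the bulk and by $|\nabla v|^2\lesssim1+W(\nabla y)$ in the tip.

By \eqref{eq:mean}, $\en|a|\lesssim\sqrt{\en E'}+o(E')$. Since $V(Rx)\le V^\star$, we obtain \eqref{eq:coerc}. For \eqref{eq:Flow}, apply Lemma \ref{lem:bulk}, complete the square in $a$, and use \eqref{eq:Xaa}.
\end{proof}

\subsection{Upper bounds}
A \emph{tip field of extension} $z\in\R^2$ is a deformation $y'$ of $\Omega_\delta$ with $y'=x$ for $r\ge2(\delta\vee\e)$ and a prescribed trace at $r=\delta$. This trace is $x+\e(u^--\bar u^-)-z$ in the displacement problem and $x-z$ in the force problem.

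\begin{lem}\label{lem:upper}
Let $y'$ be a tip field of extension $z$. If $a=\bar u^+-\bar u^--z/\e$ is bounded, then
\begin{equation}\label{eq:updisp}
\Ed\le E(y')+(1+o(1))\,\en\,\QFl(a)+C\e^2\|\partial_\theta u^+\|_\infty^2 .
\end{equation}
In the force problem, for every rotation $R$,
\begin{equation}\label{eq:upforce}
\Ef\le E(y')-hf\cdot Rz+\en\,\cM(R)+o(\en).
\end{equation}
\end{lem}

\begin{proof}
We truncate the Flamant field as in \cite{EPT}. Let $r_0=2(\delta\vee\e)$. Choose a cutoff $\chi(r)$ supported in $(r_0,1/2)$, equal to $1$ on $(2r_0,1/4)$, with $|r\chi'|\lesssim1$. Set
\[
v^a=\frac\e{\log(1/(2r_0))}\Big(a\log\frac r{r_0}+\chi u_1^a\Big)\quad\text{on }\Omega_{r_0,1/2},
\]
and extend it by $0$ for $r\le r_0$ and by $\e a$ for $r\ge1/2$. Then $|\nabla v^a|\lesssim h|a|/r\lesssim1/L$ on $\Omega_{r_0}$, so $E(x+v^a)=(1+o(1))\,\en\,\QFl(a)$. For \eqref{eq:updisp}, test with
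\[
y'+v^a+\e(2r-1)_+(u^+-\bar u^+)+\e\bar u^-+z .
\]
For \eqref{eq:upforce}, test with $R(y'+v^a)$, where $a=K^{-1}R^Tf_0$.
\end{proof}

\section{Constructions at the tip}\label{sec:tip}

\subsection{Joining tame traces}
The first lemma lets us change one tame trace into another while preserving orientation.

\begin{lem}\label{lem:collar}
Let $\eta\in(0,1]$ and prescribe tame traces on $r=s$ and $r=(1+\eta)s$. After a translation of the second trace, they extend to a Lipschitz map on $\Omega_{s,(1+\eta)s}$ with $|\nabla y|\le C$ and $\det\nabla y\ge1/C$, where $C=C(M,\eta)$. Its energy is $O(s^2)$.
\end{lem}

\begin{proof}
Write $\xi_0\to\xi_1$ if there is a map $Y(t,\theta)$ on $[0,1]\times(\alpha,\beta)$ from $\xi_0$ to a translate of $\xi_1$ such that $|\nabla Y|$ is bounded above, and $\partial_tY\wedge\partial_\theta Y$ below, by positive constants depending on $M$. Such maps can be concatenated a bounded number of times. By scaling and (W3), it suffices to show that $\xi_0\to\xi_1$ for any two curves satisfying \eqref{eq:tame}.

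Call a curve with $|\xi'|\le C$ an \emph{$n$-graph} if $n\wedge\xi'\ge c$ for the unit vector $n$. Two $n$-graphs, translated to start at $0$, are joined by $Y=(1-t)\xi_0+t\xi_1+Ntn$ with $N$ large. The segment $\theta n^\perp$ is an $n$-graph. Two such segments at an angle of at most $\pi/2$ are graphs for a common vector. Hence $\xi_0\to\xi_1$ for any two graphs.

Now let $\xi,\nu$ satisfy \eqref{eq:tame} and put $\tau=1/(2M^3)$. The map $X(t,\theta)=\xi+\tau t\nu$ has Jacobian at least $\tau/(2M)$ for $|t|\le1$. For $b\in(0,1)$, the map $Y(t,\theta)=X(t,\alpha+b^{|t|}(\theta-\alpha))$ has Jacobian at least $b\tau/(2M)$. Thus $Y(-1,\cdot)\to\xi\to Y(1,\cdot)$. If $b=b(M)$ is small, both $Y(\pm1,\cdot)$ are graphs for $n=\nu(\alpha)/|\nu(\alpha)|$.
\end{proof}

A \emph{core} is a deformation $y$ of some $\Omega_{s,t}$ whose traces on both arcs are tame. Its \emph{extension} is $z=\bar y(t)-\bar y(s)$. A core can be dilated and pointed in any direction.

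\begin{lem}\label{lem:move}
Let $y$ be a core on $\Omega_{s,t}$ with extension $z$, and let $\mu s\ge(1+\eta)\delta$. Let $\xi$ be a tame trace on $r=\delta$ with $\big||\bar\xi|-\mu|z|\big|\le M\mu t$. There is a map $y'$ on $\Omega_{\delta,\infty}$ with trace $\xi$ such that
\[
y'=x\ \text{ for }r\ge C\mu t,\qquad E(y')\le\mu^2\big(E(y)+Ct^2\big),\qquad C=C(M,\eta).
\]
\end{lem}

\begin{proof}
Replacing $y$ by $\mu Ry(\cdot/\mu)$, we may assume that $\mu=1$ and $|\bar\xi+z|\le Mt$. Fill $\Omega_{\delta,s}$ with two thin collars from Lemma \ref{lem:collar}, separated by a translate of the identity. These lead from $\xi$ to a translate of the inner trace of $y$. Continue with that translate of $y$, and then with a collar on $\Omega_{t,2t}$ leading to $x+b$ for some $b\in\R^2$. All pieces other than $y$ have bounded gradient, so $|b|\lesssim t$. Remove $b$ by linear interpolation in $r$ over $(2t,Ct)$, with $C$ so large that $|\nabla y'-I|\le1/2$ there.
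\end{proof}

\subsection{Filaments}
We record some properties of \eqref{eq:TPhi}, defined for all $\lambda\ge0$. The function $\T_\Phi$ is convex and nondecreasing, with $\T_\Phi(0)=0$ and $\T_\Phi(\lambda)\ge\omega\Phi'(0)\lambda$. Dilating $\sigma$, and optimizing pointwise in $\sigma$, give respectively
\begin{gather}
\T_\Phi(\mu\lambda)\le\mu^2\T_\Phi(\lambda)\quad\text{for }\mu\ge1,\label{eq:dil}\\
\sup_{\lambda\ge0}\big(\omega\phi\lambda-\T_\Phi(\lambda)\big)=\int_{\Omega_{1,\infty}}\Phi^*(\phi/r)\,dx=\omega\phi^2\Gamma(\phi)\quad\text{for }\phi>0.\label{eq:dual}
\end{gather}
If $\Phi\lesssim t+t^2$, the choice $\sigma=\phi/r$ on $(1,\phi)$ shows that $\T_\Phi(\lambda)\lesssim\lambda^2/\log\lambda$ for large $\lambda$. The next lemma realizes $\T_\Phi$ using an area-preserving core.

\begin{lem}\label{lem:fil}
Assume \eqref{eq:G+}. Let $\lambda\to\infty$ with $\T_\Phi(\lambda)\ll\lambda^2$, and let $P\gg\T_\Phi(\lambda)/\lambda$. Let $\xi$ be a tame trace on $r=1$ with $|\bar\xi|=(1+o(1))\lambda/c_+$. There is a map $y'$ on $\Omega_{1,\infty}$ with trace $\xi$, equal to $x$ for $r\ge P$, with $E(y')\le(1+o(1))\T_\Phi(\lambda)$.
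\end{lem}

\begin{proof}
Fix $\eta\in(0,1/2)$ and write $T=\T_\Phi(\lambda)$. Take $\sigma$ in \eqref{eq:TPhi} with cost at most $(1+\eta)T$. Since $\Phi(\sigma)\ge\Phi'(0)\sigma$, there is $t=(1+\eta)^n\le C_\eta T/\lambda$ with $\int_t^\infty\sigma\le\eta\lambda$. Note that $t^2\ll T$, $t\ll\lambda$ and $t\ll P$.

For $0\le j<n$, let $\sigma_j$ be the mean of $\sigma$ on $I_j=((1+\eta)^j,(1+\eta)^{j+1})$, and put $S_j=1\vee\big((1-\eta)\sigma_j/c_+\big)$. Let $1/s(r)$ equal $1$ at the ends of $I_j$, equal $1/S_j$ on the concentric interval of length $(1-\eta)|I_j|$, and be affine in between. Define
\[
y=\Big(\int_1^rs,\ \frac{r\theta}{s(r)}\Big)\quad\text{on }\Omega_{1,t}.
\]
Its traces are segments, and it is a core. We have $\det\nabla y=1$ and $\|\nabla y\|\le s+C_\eta$. Hence $c_+\|\nabla y\|\le\sigma_j\vee C'_\eta$ for $r\in I_j$. By \eqref{eq:G+} and Jensen's inequality,
\[
E(y)\le(1+\eta)^2T+C_\eta t^2 .
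\]
The extension $z$ of $y$ satisfies $(1-\eta)^3\le c_+|z|/\lambda\le1-\eta+o(1)$. Apply Lemma \ref{lem:move} with $\delta=1$ and $\mu=|\bar\xi|/|z|$, which lies between $1+\eta$ and $(1-\eta)^{-3}+o(1)$. Finally let $\eta\to0$ slowly.
\end{proof}

For quadratic growth we also need filaments with a prescribed transverse deformation.

\begin{lem}\label{lem:log}
Let $m:[\alpha,\beta]\to\R^2$ be smooth. For large $\phi$ there is a core on $\Omega_{1,C\phi}$ with extension $(\phi\log\phi)e_1+O(\phi)$ and $|\nabla y|\lesssim\phi/r$, such that $\det\nabla y-1$ is pointwise a nonnegative multiple of $m_2$, and
\[
\nabla y=\frac\phi r\big(e_1\otimes e_r+m\otimes e_\theta\big)+O(1)\quad\text{on }\Omega_{C,\phi/2}.
\]
The constants depend on $m$.
\end{lem}

\begin{proof}
Let $\psi'=m$ with $\psi_1\le0$. Put $\varrho=re^{\psi_1(\theta)}$ and $\vartheta=\int_\alpha^\theta e^{-2\psi_1}$, so that $\varrho\,d\varrho\wedge d\vartheta=r\,dr\wedge d\theta$. Let $\chi(\varrho)\in[0,1]$ be supported in $(1,\phi)$ and equal to $1$ on $(2,\phi/2)$, with $|\varrho\chi'|\lesssim1$. Define $s(\varrho)$ by $1/s=\chi\varrho/\phi+1-\chi$, and set
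\[
y=\Big(\int_1^\varrho s,\ \ \frac{\varrho\vartheta}{s(\varrho)}+\phi\,\chi(\varrho)\,\psi_2(\theta)\Big).
\]
Then $\det\nabla y=1+s\phi\chi e^{\psi_1}m_2/r$. The function $\varrho\vartheta/s$ has bounded gradient, and $1\le s\le1\vee(\phi/\varrho)$, with $s=\phi/\varrho$ where $\chi=1$. This gives the claims on $\nabla y$ and on the extension. At $r=1$ and $r=C\phi$ the trace is a translate of $r\xi$, where $\xi=e^{\psi_1}(1,\vartheta)$. It is tame because $\xi\wedge\xi'=1$.
\end{proof}

\section{The range of validity of the Flamant solution}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{thm:range}]
\textit{Step 1: The upper bound.} There is always a tip field of extension $0$ and energy $o(\en)$. Under (D1), take $x+\e(2-r/\delta)_+(u^--\bar u^-)$. Under (D2), apply Lemma \ref{lem:move} to the identity on $\Omega_{2\delta,4\delta}$. In the force problem take $x$. Lemma \ref{lem:upper} then gives the upper bounds in \eqref{eq:energy}.

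\textit{Step 2: Sufficiency.} By Young's inequality, \eqref{eq:G-} and \eqref{eq:dual}, for every $t>0$,
\[
c_-th\int_{\Omega_{\delta,\rho}}\frac{\|\nabla y\|}r\,dx\le E(y)+C|\Omega_{\delta,\rho}|+\omega t^2h^2\,\Gamma(th/\delta).
\]
Recall that $h^2L=\en$. So \eqref{eq:S} implies, for every $\eta>0$,
\begin{equation}\label{eq:stiff}
h\int_{\Omega_{\delta,\rho}}\frac{\|\nabla y\|}r\,dx\le\eta E(y)+o(\en).
\end{equation}
The left side controls $h|\bar y(\rho)-\bar y(\delta)|$ and $h|Z|$.

In the displacement problem an almost minimizer has $E(y)\lesssim\en$. Hence $\bar y(\rho)-\bar y(\delta)=o(\e)$, and the vector $a$ of Lemma \ref{lem:bulk} tends to $a_0$. In the force problem, \eqref{eq:coerc} and \eqref{eq:stiff} give $\cF(y)\ge\frac12E(y)-C\en$. Hence $\Ef$ is finite, and almost minimizers have $E(y)\lesssim\en$ and $hZ=o(\en)$.

Compare Lemma \ref{lem:bulk}, or \eqref{eq:Flow}, with Step 1. This proves \eqref{eq:energy} and \eqref{eq:Ra}. It also shows that $E(y;\Omega_{\delta,\rho})+\cX(y;R,a)\ll\en$ for the $R$ and $a$ of \eqref{eq:field}. That estimate now follows, because $g(|\nabla y-R|)\lesssim1+W(\nabla y)$ in the tip and $\int_{\Omega_{\rho,\delta\vee\e}}|h\nabla u^a|^2\lesssim h^2\log L\ll\en$.

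\textit{Step 3: Necessity.} Let $\phi=th/\delta$ and $\Gamma(\phi)\ge c_0L$. Then $\phi>\Phi'(0)$, so $\delta\lesssim h$. By \eqref{eq:dual} there is $\lambda_0$ with
\[
\omega\phi\lambda_0-\T_\Phi(\lambda_0)\ge\tfrac12\omega\phi^2c_0L .
\]
Thus $\lambda_0\ge c_0t\e/(2\delta)$, and by convexity $\T_\Phi(\lambda)\le\omega\phi\lambda$ for all $\lambda\le\lambda_0$. Let $b\in\R^2$ have a fixed length with $0<c_+|b|\le c_0t/2$. Use Lemma \ref{lem:fil} with $\lambda=c_+\e|b|/\delta$ and $P=\e/\delta$, and rescale by $\delta$. This gives a tip field of extension $\e b$ with energy at most $(\omega c_+t|b|+o(1))\en$. By \eqref{eq:updisp},
\[
\limsup\Ed/\en\le\QFl(a_0-b)+\omega c_+t|b| .
\]
If $|Ka_0|>\omega c_+t$, this is less than $\QFl(a_0)$ for small $b$ in the direction of $Ka_0$. In the force problem let $R$ minimize $\cM$, and take $b$ in the direction of $R^Tf_0$. Then \eqref{eq:upforce} gives
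\[
\Ef/\en\le\min\cM-(|f_0|-\omega c_+t)|b|+o(1).
\]

Finally, suppose an almost minimizer of the displacement problem satisfies \eqref{eq:field}. Apply \eqref{eq:mean} to $y-x-hu^{a_0}$ on $\Omega_\rho$. It shows that the vector $a$ of Lemma \ref{lem:bulk} tends to $a_0$. Then $E(y)\ge\en(\QFl(a_0)-o(1))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
For linear growth $\Gamma$ is zero near $0$ and infinite near $\infty$, so \eqref{eq:S} means $h\ll\delta$. In the other cases of the table, $\Gamma(\lambda)$ is comparable at infinity to $\lambda^{(2-p)/(p-1)}$, $\log\lambda$, $\log^{1-\sigma}\lambda$ and $\log\log\lambda$, respectively. The conditions follow from $h/\delta=\e/(\delta L)$. If $\Gamma(\infty)<\infty$, then \eqref{eq:S} always holds. Otherwise it fails when $\delta$ decays fast enough relative to $\e$.

Now let the growth be quadratic and $\log(\e/\delta)\gtrsim L$. Theorem \ref{thm:range}(II) applies with every $t>0$. It remains to exclude \eqref{eq:field} in the force problem. Put $\Lambda=\log(1/\delta)$. If \eqref{eq:field} holds, then $\|\nabla y\|_{L^2(\Omega_{\delta,\rho})}^2\ll\en$, so $hZ=o(h^2\Lambda)$.

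If $\Lambda\lesssim L$, Lemma \ref{lem:work} gives $E(y)\lesssim\en$ and then $\cF(y)\ge\en\min\cM-o(\en)$. This contradicts Theorem \ref{thm:range}(II). If $\Lambda\gg L$, \eqref{eq:coerc} gives $\cF(y)\ge-o(h^2\Lambda)$. But Lemma \ref{lem:fil} provides tip fields with $|z|=\eta h\Lambda$, in any direction, and with energy at most $C\eta^2h^2\Lambda$. For small $\eta$, \eqref{eq:upforce} yields $\Ef\le-c\,h^2\Lambda$, again a contradiction.
\end{proof}

\section{The series law}\label{sec:series}

\subsection{The tip law}
We rescale so that the inner radius is $1$. Consider sequences of extensions $\lambda$, outer radii $P$ and energies $H$ with
\begin{equation}\label{eq:triple}
P\to\infty,\qquad H/\lambda\ll P\ll\sqrt H .
\end{equation}
These relations imply $\sqrt H\ll\lambda$.

\begin{prop}\label{prop:tip}
Assume one of \textup{(a)--(d)}. Then $\T(\lambda)\gtrsim\lambda$ for $\lambda\ge4$, and the following hold under \eqref{eq:triple}.
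\begin{itemize}
\item[(T1)] Let $\T(\lambda)\lesssim H$, and let $\xi$ be a tame trace on $r=1$ with $|\bar\xi|=(1+o(1))\lambda$. There is a map $y$ on $\Omega_{1,\infty}$ with trace $\xi$, equal to $x$ for $r\ge P$, with $E(y)\le\T(\lambda)+o(H)$.
\item[(T2)] Let $y$ be a deformation of $\Omega_{1,P}$ with $E(y)\lesssim H$ and $|\bar y(P)-\bar y(1)|=(1+o(1))\lambda$. Suppose that its trace at $r=1$ is tame, or that $q=2$. Then $\T(\lambda)\le E(y)+o(H)$.
\end{itemize}
\end{prop}

\begin{proof}
It suffices to prove (T1) and (T2) up to an error $C\eta H$ for each small $\eta>0$.

\textit{Step 1: Cases \textup{(a)} and \textup{(b)}.} Let $y$ be as in (T2), with tame inner trace. We cut it on an annulus of small energy, as in \cite{AB}. Let $N\to\infty$ so slowly that $4^{-N}P\gg1+H/\lambda$. One of the dyadic sectors $\Omega_{P'/2,P'}$ in $\Omega_{4^{-N}P,2^{-N}P}$ carries energy $O(H/N)$. Apply Lemma \ref{lem:cut} there and translate. We obtain $\hat y$ on $\Omega_{1,P'}$, equal to $x$ at $r=P'$, with $E(\hat y)\le E(y)+o(H)$. Its inner trace is a translate of that of $y$. By \eqref{eq:elong}, the mean of this trace has length $(1+o(1))\lambda$.

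The mean-free part $\zeta$ of $(\hat y-x)(1,\cdot)$ is bounded in $W^{1,\infty}$. For $|\mu-1|\le2\eta$ consider
\[
x+\mu\big(\hat y-x-(2-r)_+\zeta\big).
\]
Its traces are $x-z$ and $x$, where $|z|=(\mu+o(1))\lambda$. By Lemma \ref{lem:relax}(ii) and (iii), there is a core with these traces and with energy at most
\[
E(\hat y)+C\eta H+C_\eta P^2\le E(y)+C\eta H+o(H).
\]
Choose $\mu$ so that $|z|=\lambda$, and extend this core by $x$ to $\Omega_{1,\lambda}$. This proves (T2) for tame traces.

If $q=2$ and the trace is arbitrary, take $N\to\infty$ with $2^N\le P$ and $NH\ll\lambda^2$. Use Lemma \ref{lem:cut} on a dyadic sector of $\Omega_{1,2^N}$ with energy $O(H/N)$, making $y$ a translate of the identity inside it. The energy increases by at most $o(H)$. By \eqref{eq:elong} the extension changes by $O(P+\sqrt{NH})=o(\lambda)$. We are back in the tame case.

By Lemma \ref{lem:rig} and scaling, any competitor $y$ in \eqref{eq:cell} has $\int g(|\nabla y-I|)\lesssim E(y)$. Then \eqref{eq:mean} gives $\lambda\lesssim\sqrt{E(y)\log\lambda}+E(y)$, so $\T(\lambda)\gtrsim\lambda$. For (T1), take a competitor with $E(y)\le\T(\lambda)+o(H)$. Since $\lambda/P\ll\lambda^2/H$, \eqref{eq:mean} gives
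\[
|\bar y(P)|\lesssim P+\sqrt{H\log(\lambda^2/H)}+H/P\ll\lambda .
\]
So the construction above applies to the restriction of $y$ to $\Omega_{1,P}$. This time choose $\mu$ so that $|z|=(1-\eta)\lambda$. Then use Lemma \ref{lem:move} with dilation factor $(1+o(1))/(1-\eta)$. Since $P'\ll P$, this proves (T1).

\textit{Step 2: Case \textup{(c)}.} We already know that $\T_\Phi\gtrsim\lambda$. Lemma \ref{lem:fil} with $c_+=1+\eta$, together with \eqref{eq:dil}, gives (T1). For (T2), use \eqref{eq:G-} with $c_-=1-\eta$ and Jensen's inequality in $\theta$:
\[
E(y)+C_\eta P^2\ge\omega\int_1^P\Phi\big((1-\eta)|\bar y'|\big)\,r\,dr\ge\T_\Phi((1-2\eta)\lambda)\ge(1-2\eta)^2\T_\Phi(\lambda).
\]

\textit{Step 3: Case \textup{(d)}.} The function $W^\infty$ is frame-indifferent and $2$-homogeneous, with $W^\infty\gtrsim|F|^2$. The minimum in \eqref{eq:k} is over $m\in\R\times\cD$. Hence $w$ is positive and continuous, $\T\gtrsim\lambda$, and $W^\infty(F)\ge\frac12w(\theta)|Fe_r|^2$. We claim that
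\[
W(F)\ge\tfrac12(1-\eta)\,w(\theta)\,|Fe_r(\theta)|^2-C_\eta\qquad\text{for all }F,\theta .
\]
Otherwise there are violations with $|F_n|\to\infty$. A limit $F$ of $F_n/|F_n|$ then satisfies $0<W^\infty(F)\le(1-\eta)W^\infty(F)<\infty$, which is absurd. The claim and two applications of the Cauchy--Schwarz inequality give
\[
E(y)+C_\eta P^2\ge\frac{1-\eta}{2k\log P}\Big|\int_\alpha^\beta w\,\big(y(P,\theta)-y(1,\theta)\big)\,d\theta\Big|^2 .
\]
By \eqref{eq:osc} with $q=2$, the traces are within $O(\sqrt H)=o(\lambda)$ of their means in $L^1$. So the integral has length $(1+o(1))k\lambda$. Since $P\le\lambda$, (T2) follows.

For (T1), choose a smooth $m$ with values in the convex set $\R\times\cD$ such that
\[
2\int_\alpha^\beta W^\infty(e_1\otimes e_r+m\otimes e_\theta)\,d\theta\le k+\eta .
\]
This is done by mollifying a suitable step function. Take the core of Lemma \ref{lem:log} with $\phi=(1-\eta)\lambda/\log\lambda$. It has $\det\nabla y\in1+\cD$, so $W(\nabla y)\lesssim\phi^2/r^2$. By (d) and compactness,
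\[
W(\nabla y)\le\frac{\phi^2}{r^2}\big(W^\infty(e_1\otimes e_r+m\otimes e_\theta)+\eta\big)\quad\text{on }\Omega_{C_\eta,\phi/C_\eta}.
\]
Hence $E(y)\le(\frac k2+C\eta+o(1))\phi^2\log\phi$, and the extension has length $(1-\eta+o(1))\lambda$. Since $\phi\lesssim H/\lambda\ll P$, Lemma \ref{lem:move} gives (T1).
\end{proof}

\subsection{Convergence of the energies}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Testing with $z=0$ gives $\cS\lesssim\en$. Since $\T\gtrsim\lambda$ and $\delta\lesssim h$, we also have $\cS\gtrsim\min\{\en,\delta\e\}\gtrsim\delta\e$. We may assume that $\cS\sim\en$ or $\cS\ll\en$. Put $\rho_1=\rho$ in the first case and $\rho_1=\cS^{3/4}\e^{-1/2}$ in the second. Then $P=\rho_1/\delta$ and $H=\cS/\delta^2$ satisfy \eqref{eq:triple} for any $\lambda\sim\e/\delta$.

\textit{Step 1: The upper bound.} Let $z$ attain \eqref{eq:series} up to $o(\cS)$, so that $|z|\lesssim\e$. If $|z|\ll\e$, then $\cS=\en(\QFl(a_0)+o(1))$, and Step 1 of the proof of Theorem \ref{thm:range} applies. If $|z|\sim\e$, use (T1) with $\lambda=|z|/\delta$. It gives a tip field of extension $z+\e(\bar u^+-\bar u^--a_0)$ with energy at most $\delta^2\T(\lambda)+o(\cS)$. By \eqref{eq:updisp}, $\Ed\le(1+o(1))\cS$.

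\textit{Step 2: The lower bound.} Let $y$ be admissible with $E(y)\le(1+o(1))\cS$, and put $z=\bar y(\rho_1)-\bar y(\delta)$.

Suppose $\cS\ll\en$, and let $X=\e^2/\cS\gg L$. By Lemma \ref{lem:rig} and \eqref{eq:mean} on $\Omega_{\rho_1}$,
\[
|\e a_0-z|\lesssim o(\e)+\e\sqrt{(L+\log X)/X}+\e X^{-1/4}=o(\e).
\]
So (T2) gives $E(y)\ge\delta^2\T(\e|a_0|/\delta)-o(\cS)\ge(1-o(1))\cS$.

Suppose $\cS\sim\en$. The vector $a$ of Lemma \ref{lem:bulk} equals $a_0-z/\e+o(1)$, so $|z|\lesssim\e$. If $|z|\ll\e$, replace $z$ by $0$. If $|z|\sim\e$, apply (T2). In both cases Lemma \ref{lem:bulk} yields
\[
E(y)\ge\frac1L\QFl(\e a_0-z)+\delta^2\T(|z|/\delta)+c\,\cX(y;I,a_0-z/\e)-o(\en).
\]
This completes (I) and proves (II).
\end{proof}

\section{Quadratic growth}\label{sec:quad}

We now work under the assumptions of Theorem \ref{thm:quad}.

\subsection{Linearity of the tip law}

\begin{lem}\label{lem:slow}
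Let $\gamma(\lambda)=\lambda^2/(2\T(\lambda))$. As $\lambda\to\infty$ we have $\gamma(\lambda)\sim\log\lambda$. Moreover, $\gamma(\lambda')/\gamma(\lambda)\to1$ if $\log\lambda'/\log\lambda\to1$.
\end{lem}

\begin{proof}
The choices $H=\lambda^2/\log\lambda$ and $P=\lambda(\log\lambda)^{-3/4}$ satisfy \eqref{eq:triple}. Lemma \ref{lem:fil}, used at $c_+\lambda$, gives a map of energy $O(H)$ to which (T2) applies. So $\T(\lambda)\lesssim H$. Let $y$ be given by (T1) for the trace $x-\lambda e_1$. By \eqref{eq:elong}, $E(y)\gtrsim H$, so $\T(\lambda)\gtrsim H$.

Extend $y$ by $x-\lambda e_1$ to $r<1$. Let $\mu=\lambda'/\lambda$, and restrict $\mu y(\cdot/\mu)$ to $\Omega_{1,\mu P}$. By \eqref{eq:elong},
\[
|\bar y(1/\mu)-\bar y(1)|\lesssim1+1/\mu+\sqrt{H|\log\mu|}\ll\lambda .
\]
So the new map has an extension of length $(1+o(1))\lambda'$. Apply (T2) with $\lambda'$, $\mu P$ and $\mu^2H$. It gives $\T(\lambda')\le(1+o(1))\mu^2\T(\lambda)$. Exchanging $\lambda$ and $\lambda'$ completes the proof.
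\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}, parts \textup{(I)} and \textup{(II)}]
If $\log^+(\e/\delta)\ll L$, then $\gamma\ll L$ and the claims follow from Theorem \ref{thm:range}. So assume $\log(\e/\delta)\gtrsim L$. Then $\delta\ll h$ and $\gamma\sim\Lambda$. By Lemma \ref{lem:slow},
\begin{equation}\label{eq:linear}
\delta^2\T(|z|/\delta)=(1+o(1))\frac{|z|^2}{2\gamma}\qquad\text{uniformly for }\e/\Lambda\le|z|\le\e\Lambda .
\end{equation}

\textit{Step 1: The displacement problem.} Compare \eqref{eq:series} with the quadratic function
\[
S_0(z)=\frac1L\QFl(\e a_0-z)+\frac{|z|^2}{2\gamma}.
\]
Its minimum is $\frac{\e^2}2a_0\cdot(LK^{-1}+\gamma I)^{-1}a_0$. The minimizer satisfies $a_0-z/\e=(I+\frac\gamma LK)^{-1}a_0$ and $|z|\sim\e$. By \eqref{eq:linear}, the expression in \eqref{eq:series} is $(1+o(1))S_0$ there. It is at least $(1-o(1))S_0$ for all $|z|\lesssim\e$, because for $|z|\le\e/\Lambda$ the second term of $S_0$ is negligible. Hence $\cS=(1+o(1))\min S_0$. If $\Lambda\lesssim L$, near-minimizers of \eqref{eq:series} lie within $o(\e)$ of the minimizer of $S_0$. Now apply Theorem \ref{thm:series}.

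\textit{Step 2: The force problem.} The scales $P=\rho/\delta$, $H=h^2\Lambda/\delta^2$ and $\lambda\sim h\Lambda/\delta$ satisfy \eqref{eq:triple}. Let $R$ minimize $\cM$. Apply (T1) to obtain a tip field of extension $h\gamma R^Tf_0$. Then \eqref{eq:linear} and \eqref{eq:upforce} give the upper bound.

For any $y$, put $z=\bar y(\rho)-\bar y(\delta)$, so that $Z=f\cdot z$. By \eqref{eq:coerc} and \eqref{eq:elong}, $\cF(y)\ge\frac12E(y)-Ch^2\Lambda$. So almost minimizers exist, and they have $E(y)\lesssim h^2\Lambda$ and $|z|\lesssim h\Lambda$. They satisfy
\[
E(y;\Omega_{\delta,\rho})-hZ\ge\frac{|z|^2}{2\gamma}-h|f_0||z|-o(h^2\Lambda)\ge-\tfrac12\gamma h^2|f_0|^2-o(h^2\Lambda).
\]
The first inequality is trivial if $|z|\ll h\Lambda$, and follows from (T2) and \eqref{eq:linear} otherwise. If $\Lambda\gg L$, \eqref{eq:coerc} completes the lower bound. If $\Lambda\lesssim L$, \eqref{eq:Flow} gives both the lower bound and (II).
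\end{proof}

\subsection{Asymptotics of minimizers when the tip dominates}
When $\Lambda\gg L$, the error in part (I) can exceed the entire energy of the bulk. We avoid this error by comparing $y$ with dilations and rotations of its own core.

\begin{proof}[Proof of Theorem \ref{thm:quad}, part \textup{(III)}]
In the displacement problem let $z_0=\e(\bar u^+-\bar u^-)$. Rewrite the problem with parameter $\e_*$ and data $(\e/\e_*)u^\pm$, and drop the stars, keeping the value of $\gamma$. Section \ref{sec:bulk} applies with the new scales, and we still have $L\ll\Lambda\sim\gamma$. By part (I),
\begin{equation}\label{eq:z0}
z_0=h\gamma(a_0+o(1)),\qquad\Ed=(1+o(1))\frac{|z_0|^2}{2\gamma}.
\end{equation}
In both problems $E(y)\lesssim h^2\Lambda$, and $z=\bar y(\rho)-\bar y(\delta)$ satisfies $|z|\sim h\Lambda$. In the force problem this follows from (I) and \eqref{eq:coerc}. In the displacement problem it follows from Lemma \ref{lem:rig} and \eqref{eq:mean}, which give
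\begin{equation}\label{eq:zz0}
|z-z_0|\lesssim\sqrt{L\,(E(y;\Omega_\rho)+\en)} .
\end{equation}

\textit{Step 1: Comparison cores.} Let $J=\lfloor\sqrt\Lambda\rfloor$ and
\[
X_j=E(y)-E(y;\Omega_{2^j\delta,\,2^{-j}\rho}).
\]
Under (b) we consider $2\le j\le J$ and put $Y_j=X_j-X_{j-1}$. Under \eqref{eq:N} we consider only $j=1$ and put $Y_1=0$. We claim that there are $T_j\ge0$ and $z_j$ with the following properties, uniformly in $j$:
\begin{itemize}
\item[(i)] $T_j\le E(y)-X_j+CY_j+o(\en)$;
\item[(ii)] $|z_j-z|\lesssim\rho+\sqrt{jX_j}$;
\item[(iii)] if $|z'|/|z_j|\in[\frac34,2]$, there is a tip field of extension $z'$ with energy at most $T_j|z'|^2/|z_j|^2+o(\en)$.
\end{itemize}

Under (b), keep $y$ on $\Omega_{2^j\delta,2^{-j}\rho}$ and apply Lemma \ref{lem:cut} on the two adjacent dyadic sectors. Let $T_j$ and $z_j$ be the energy and extension of the resulting core. Then (i) holds because $\rho^2\ll\en$. Property (ii) follows from \eqref{eq:elong}, and (iii) from Lemma \ref{lem:move}.

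Under \eqref{eq:N}, let $\ell=\log(\rho/\delta)\sim\Lambda$, $z_1=\bar y(\rho/2)-\bar y(2\delta)$ and $T_1=\kappa\omega|z_1|^2/(2\ell)$. Again (ii) follows from \eqref{eq:elong}. Since $W\ge\frac\kappa2(\|F\|-C)_+^2-C$, the Cauchy--Schwarz inequality gives
\[
E(y)-X_1\ge\frac{\kappa\omega}{2\ell}(|z_1|-C\rho)_+^2-C\rho^2\ge T_1-C(h\rho+\rho^2),
\]
which is (i). For (iii), use Lemma \ref{lem:log} with $m=0$ and $\phi=|z'|/(2\delta\ell)\sim h/\delta$. By \eqref{eq:N} this core has energy at most $\frac{\kappa\omega}2\phi^2(\log\phi+C)$. Its extension has length $\phi(\log\phi+O(1))$, and $\log\phi=\ell+O(\log L)$. Lemma \ref{lem:move}, with $\mu=(2+o(1))\delta$, gives a tip field with energy at most $\kappa\omega|z'|^2/(2\ell)+O(h^2\log L)$. This proves (iii).

\textit{Step 2: The energy outside the core.} Let $\Delta_j=\sqrt{(L+j)(X_j+\en)}$, so that $\e\le\Delta_j\ll h\Lambda$. In the displacement problem, (ii) and \eqref{eq:zz0} give $|z_0-z_j|\lesssim\Delta_j$. Use (iii) with $z'=z_0$ in \eqref{eq:updisp}. Since $T_j\lesssim h^2\Lambda$, we get
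\begin{equation}\label{eq:comp}
E(y)\le T_j+Ch\Delta_j .
\end{equation}
In the force problem let $R$ minimize $\cM$, and use (iii) with $z'=R^Tz_j$ in \eqref{eq:upforce}:
\begin{equation}\label{eq:compf}
\Ef\le T_j-hf\cdot z_j+\en\min\cM+o(\en).
\end{equation}
Here $\min\cM\le0$ and $E'\le X_j$. So \eqref{eq:compf}, \eqref{eq:coerc} and (ii) give \eqref{eq:comp} with an extra term $\frac14X_j$ on the right. In both problems, (i) and Young's inequality now yield
\[
X_j\le CY_j+Ch^2(L+j).
\]
Under \eqref{eq:N} this says $X_1\lesssim\en$. Under (b) we fill the hole as in \cite{Wid}: the inequality becomes $X_{j-1}\le(1-c)X_j+Ch^2(L+j)$. Iterate from $J$ down to $N=\lfloor\sqrt L\rfloor\le J/2$ to obtain
\[
X_N\lesssim(1-c)^{J/2}h^2\Lambda+h^2L\lesssim\en .
\]
Thus in either case we can fix $j\le\sqrt L$ with $X_j\lesssim\en$ and $Y_j=o(\en)$. For this $j$,
\begin{equation}\label{eq:fixed}
E'\lesssim\en,\qquad T_j\le E(y;\Omega_{\delta,\rho})+o(\en),\qquad z_j=z+o(\e).
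\end{equation}

\textit{Step 3: Conclusion.} In the force problem, the claim follows from \eqref{eq:Flow}, \eqref{eq:compf} and \eqref{eq:fixed}.

In the displacement problem let $a$ be the bounded vector of Lemma \ref{lem:bulk}. Then $z_j=z_0-\e a+o(\e)$ and
\[
E(y)\ge T_j+\en\,\QFl(a)+c\,\cX(y;I,a)-o(\en).
\]
By \eqref{eq:comp} and \eqref{eq:fixed}, $T_j=(1+o(1))\Ed$. So \eqref{eq:z0} identifies the force transmitted by the core:
\[
2T_jz_j/|z_j|^2=h(a_0+o(1)).
\]
Let $a'=K^{-1}a_0$ and $z'=z_0-\e a'$. Since $T_j\e^2/|z_j|^2\sim\e^2/\Lambda\ll\en$, we have
\[
T_j|z'|^2/|z_j|^2=T_j+\en\,a_0\cdot(a-a')+o(\en).
\]
By (iii) and \eqref{eq:updisp},
\[
\Ed\le T_j+\en\big(a_0\cdot(a-a')+\QFl(a')\big)+o(\en)=T_j+\en\big(\QFl(a)-\QFl(a-a')\big)+o(\en).
\]
Comparing the two bounds gives $a\to a'$ and $\cX(y;I,a)\ll\en$. By \eqref{eq:Xaa}, this is the claim.
\end{proof}

\appendix
\section{Relaxation and cutting}

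Assume (a) or (b). Then $\Phi$ is doubling, so $\Phi(|F|)\lesssim1+W(F)$. Let $\mathbb D$ be the unit disc and
\[
\Wr(F)=\inf\Big\{\fint_{\mathbb D}W(\nabla y)\,dx:\ y\in Fx+W_0^{1,1}(\mathbb D;\R^2)\Big\}\le W(F).
\]
In case (a), the next lemma uses the flexibility of determinant constraints for $p<2$, which is studied in \cite{KRW}.

\begin{lem}\label{lem:relax}
\textup{(i)} $\Wr(F)\lesssim1+\Phi(|F|)$.

\textup{(ii)} If $|F'-F|\le C_0+\eta|F|$ with $0<\eta\le1$, then $\Wr(F')\le(1+C\eta)W(F)+C_\eta$, where the constants depend on $C_0$.

\textup{(iii)} Let $A$ be bounded and open, $y\in W^{1,1}(A;\R^2)$ and $\int_A\Phi(|\nabla y|)<\infty$. Then the infimum of $E(\cdot\,;A)$ over $y+W_0^{1,1}(A;\R^2)$ is at most $\int_A\Wr(\nabla y)\,dx$.
\end{lem}

\begin{proof}
For countably piecewise affine $y$, (iii) follows by covering each piece with discs by Vitali's theorem. The perturbations are summable in $W_0^{1,1}$ because $|F|\lesssim1+W(F)$. In particular,
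\begin{equation}\label{eq:qc}
\Wr(F)\le\fint_{\mathbb D}\Wr(\nabla y)\,dx\quad\text{for piecewise affine }y\in Fx+W_0^{1,\infty}(\mathbb D;\R^2).
\end{equation}

Claim (i) is immediate in case (b). In case (a), first let $|\det F|\ge2$. We use a radial map of the kind familiar from cavitation \cite{Ball}:
\[
y=\varphi(|x|)\,\frac{Fx}{|x|},\qquad\varphi(r)^2=1-\frac{1-r^2}{\det F}.
\]
It equals $Fx$ on $\partial\mathbb D$, and $\det\nabla y=1$ a.e. Also $|\nabla y|\lesssim|F|/|x|$, which lies in $L^p$. So (i) holds for such $F$. For general $F$ we use \cite[Lemma 3.1]{MS}: if $\operatorname{rank}(A_1-A_2)=1$, there is a piecewise affine map with boundary values $\frac12(A_1+A_2)x$ whose gradient lies a.e.\ in any prescribed neighborhood of $\{A_1,A_2\}$. Two applications give a map with boundary values $Fx$ and gradient within distance $1$ of the matrices $F+\operatorname{diag}(\pm N,\pm N)$. If $N$ is a large multiple of $1+|F|$, then $|\det\nabla y|\ge2$. Now \eqref{eq:qc} gives (i).

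Since $\Wr$ is locally bounded, testing \eqref{eq:qc} with laminates shows that it is rank-one convex. It is thus convex in each entry, and (i) implies
\[
|\Wr(F')-\Wr(F)|\lesssim\frac{\Phi(N)}N|F'-F|,\qquad N=1+|F|+|F'| .
\]
This gives (ii), on treating $N\ge C_0/\eta$ and $N<C_0/\eta$ separately.

Finally, as $\Phi$ is doubling, any $y$ as in (iii) admits countably piecewise affine $y_n\in y+W_0^{1,1}$ with $\int\Phi(|\nabla y_n-\nabla y|)\to0$. One smooths $y$ by the Meyers--Serrin procedure and interpolates on a locally finite triangulation. By (i) and the continuity of $\Wr$, $\int\Wr(\nabla y_n)\to\int\Wr(\nabla y)$. This proves (iii).
\end{proof}

\begin{lem}\label{lem:cut}
Let $y$ be a deformation of $A=\Omega_{s,2s}$ with finite energy, and choose one of the two arcs of $\partial A$. There is a deformation $\hat y$ that equals $y$ on this arc and a translate of $x$ on the other, with $E(\hat y;A)\lesssim E(y;A)+s^2$.
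\end{lem}

\begin{proof}
Let $b=\fint_A(y-x)$. Let $\chi(r)$ be affine, equal to $1$ on the chosen arc and to $0$ on the other. For $y_1=\chi y+(1-\chi)(x+b)$, the Poincar\'e inequality for the convex doubling function $\Phi$ gives
\[
\int_A\Phi(|\nabla y_1|)\,dx\lesssim\int_A\big(1+\Phi(|\nabla y|)\big)\,dx\lesssim E(y;A)+s^2 .
\]
Apply Lemma \ref{lem:relax}(i) and (iii) to $y_1$.
\end{proof}

\end{document}
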